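\documentclass[10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\LL}{\mathbb L}
\newcommand{\mO}{\mathcal O}
\newcommand{\mW}{\mathcal W}
\newcommand{\mY}{\mathcal Y}
\newcommand{\mH}{\mathcal H}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fX}{\mathfrak X}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\AAinf}{\mathbb A_{\mathrm{inf}}}
\newcommand{\logcris}{\textup{log-cris}}
\newcommand{\et}{\textup{\'et}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Cr}{Cr}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
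\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{mainthm}{Theorem}
\newtheorem{maindef}[mainthm]{Definition}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{mainrem}[mainthm]{Remark}
\numberwithin{equation}{section}

\title[Log crystalline comparison without semistable reduction]{The log crystalline comparison for $\Ainf$-cohomology\\ without semistable reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every quasi-compact quasi-separated rigid space, we identify the crystalline specialization of $\Ainf$-cohomology with saturated log de Rham--Witt cohomology, in the limit over formal models. The comparison is integral, holds for all $p$, and assumes neither smoothness nor local uniformization. It can fail for an individual model, but we prove it for semistable, and more generally polytopal, formal schemes over arbitrary $p$-adic valuation rings. Along the way we compute the integral $p$-adic Galois cohomology of these valuation rings modulo torsion.
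\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{Yao}, Yao extended the saturated de Rham--Witt complex of Bhatt--Lurie--Mathew \cite{BLM} to log schemes. For formal schemes with generalized semistable reduction he identified it with the crystalline specialization of $\Ainf$-cohomology, which reproves a theorem of \v Cesnavi\v cius--Koshikawa \cite{CK}. Smooth rigid spaces are not known to have semistable or log smooth models, even locally. The purpose of this paper is to prove the comparison without such models.

\subsection{Main results}
Let $C$ be a complete algebraically closed extension of $\Q_p$, with residue field $k$. For a flat $p$-adic formal $\mO_C$-scheme $\fX$, let $A\Omega_\fX=L\eta_\mu R\nu_*\AAinf$ be the complex on $\fX_\et$ defined in \cite{BMS}, and let $R\Gamma_{\Ainf}(\fX)$ be its cohomology. We give every formal model of a rigid space the divisorial log structure $\mO_\fX\cap\mO_\fX[1/p]^\times$. Log crystalline cohomology is taken in the derived sense (see Subsection \ref{ss:conv}).

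\begin{mainthm}\label{main:rigid}
Let $X$ be a quasi-compact quasi-separated rigid space over $C$, and let $\fX$ run through its admissible formal models. For each $n\ge1$ there are functorial, Frobenius compatible quasi-isomorphisms
\[
\varinjlim_\fX R\Gamma_{\Ainf}(\fX)\otimes^\LL_{\Ainf}W_n(k)\cong\varinjlim_\fX R\Gamma(\fX_k,\mW_n\omega^*)\cong\varinjlim_\fX R\Gamma_{\logcris}(\ul\fX_k/W_n(\ul k)).
\]
\end{mainthm}

The space $X$ may be singular. The limit cannot be omitted: the first isomorphism fails for a cuspidal model of an elliptic curve (Example \ref{ex:cusp}). No limit is needed for the following formal schemes.

\begin{maindef}\label{def:poly}
A \emph{$p$-adic valuation ring} is a valuation ring $L^+\supset\mO_C$, of any rank, in which $p$ is not a unit and whose fraction field is $L=L^+[1/p]$. Let $u_1,\dots,u_s\in(L^\times)^d$, with $s\ge1$. For $\chi\in\Z^d$ put $e_\chi=(t/u_j)^\chi\in L[t_1^{\pm1},\dots,t_d^{\pm1}]$, where $j$ is the least index maximizing $|u_j^\chi|$, and set
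\[
R^\square=\bigoplus_\chi L^+e_\chi,\qquad M^\square=\bigsqcup_\chi\,(L^+\setminus0)\,e_\chi .
\]
A $p$-adic log formal scheme over $\mO_C$ is \emph{polytopal} if, \'etale locally, it is strictly \'etale over the $p$-adic completion of such a log algebra $(R^\square,M^\square)$.
\end{maindef}

The points $(1,\dots,1)$ and $(1,\dots,\varpi,\dots,1)$, with $0\ne\varpi\in L^+$ in one of the first $r$ places, give
\[
L^+[t_0,\dots,t_r,t_{r+1}^{\pm1},\dots,t_d^{\pm1}]/(t_0\cdots t_r-\varpi).
\]
Products of sets of points give tensor products of algebras. Hence the next theorem contains \cite[Theorem 4]{Yao}, where $L^+=\mO_C$. Cohomology is always taken relative to $\mO_C$, so the case $d=0$ is already nontrivial.

\begin{mainthm}\label{main:poly}
For a quasi-compact quasi-separated polytopal log formal scheme $\fX$ there is a functorial, Frobenius compatible quasi-isomorphism
\[
R\Gamma_{\Ainf}(\fX)\widehat\otimes^\LL_{\Ainf}W(k)\cong R\Gamma_{\logcris}(\ul\fX_k/W(\ul k)).
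\]
\end{mainthm}

Both theorems follow from a statement about sheaves, whose second part extends the comparison of de Rham--Witt complexes in \cite[Theorem 3]{Yao}. Let $\mY$ be either the \'etale topos of a polytopal log formal scheme, or the limit $\varprojlim\fX_\et$ over the models of a rigid space as in Theorem \ref{main:rigid}. In the latter case each sheaf below is the colimit of the pullbacks of the corresponding sheaves on the models.

\begin{mainthm}\label{main:sheaf}
The following hold on $\mY$, compatibly for all $n\ge1$.
\begin{enumerate}
\item There is a functorial, Frobenius compatible quasi-isomorphism
\[
A\Omega\otimes^\LL_{\Ainf}W_n(k)\xrightarrow{\ \sim\ }\mW_n\omega^*.
\]
\item The complex $\mW_n\omega^*$ is isomorphic to Matsuue's complex $W_n\Lambda^*$, and it computes log crystalline cohomology over $W_n(\ul k)$.
\item Let $\omega^*$ be the log de Rham complex over $\mO_C$. Then
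\[
\mH^i\big(A\Omega/(\tilde\xi,p^n)\big)\cong\omega^i/p^n,\qquad A\Omega/(\xi,p^n)\cong\omega^*/p^n .
\]
\end{enumerate}
\end{mainthm}

The local form of (3) has the following consequence.

\begin{maincor}\label{main:galois}
Let $L^+$ be a henselian $p$-adic valuation ring, $\ol L{}^+$ its integral closure in $\ol L$, and $H^i=H^i_{\rm cont}(\mathrm{Gal}(\ol L/L),(\ol L{}^+)^\wedge_p)$. The torsion of $H^i$ is killed by $\zeta_p-1$. Sending $\dlog u$ to the Kummer class of $u$ gives an isomorphism $(\omega^i_{L^+})^\wedge_p\cong H^i/H^i_{\rm tors}$.
\end{maincor}

\begin{mainrem}
The semistable theory has been extended to log smooth formal schemes of Cartier type, and to coefficients, by Koshikawa \cite{Ko}, Koshikawa--Yao \cite{KY}, Diao--Yao \cite{DY} and Diao--Duan--Yao \cite{DDY}. For further results on de Rham--Witt complexes in the semistable case, see Aoki \cite{Ao} and Binda--Saito \cite{BiS}. For valuation rings, Bouis \cite{Bo} describes prismatic cohomology without log structures, and we use her theorem. In height one, He \cite{He} computes the groups in Corollary \ref{main:galois} up to bounded torsion.

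We treat only log structures that are trivial on the generic fiber. We do not prove that the limits in Theorem \ref{main:rigid} have finitely generated cohomology when $X$ is proper.
\end{mainrem}

\subsection{The comparison map}
Let $K$ be a stalk of $R\nu_*\AAinf$. The Bockstein complex $E=H^*(K/\mu)$ represents $(L\eta_\mu K)/\mu$. As in \cite[\S11]{BMS} and \cite{Mo}, it carries operators $F$ and $V$, Teichm\"uller elements and Kummer classes. We show that its ordinary quotient by $\bigcup_r\varphi^{-r}(\mu)E$ is a saturated log Dieudonn\'e algebra whose completion is $\mW\omega^*$. This defines the comparison map without coordinates.

An almost version of the Hodge--Tate comparison follows from \cite{Bo} and \cite{BS}. By itself it does not determine the crystalline specialization: if $\fm$ is the maximal ideal of $\mO_C$, then $\fm\to\mO_C$ is an almost isomorphism, whereas $\fm\otimes^\LL k=0$. Our main task is to remove the almost zero error. By the norm residue theorem, every class in $H^*(K\otimes^\LL k)$ comes from a log form after sufficiently many applications of Frobenius. The Cartier isomorphism then removes these applications one at a time. The use of symbols to describe $p$-adic nearby cycles goes back to Bloch--Kato \cite{BK}.

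\subsection{Outline of the paper}
Section \ref{sec:diff} collects properties of log differentials, based on work of Gabber and Ramero. Section \ref{sec:bock} introduces $E$ and proves the almost comparison. Section \ref{sec:HT} makes it exact modulo $p$. In Section \ref{sec:cris} we lift to characteristic zero and prove the main theorems.

\subsection{Conventions}\label{ss:conv}
Write $A=\Ainf$ and $\mO^\flat=A/p$, with maximal ideal $\fm^\flat$. Fix $\epsilon=(1,\zeta_p,\dots)$ and use it to trivialize Tate twists. Put
\[
\mu=[\epsilon]-1,\quad\pi=\varphi^{-1}(\mu),\quad\xi=\mu/\pi,\quad\tilde\xi=\varphi(\xi),\quad I=\textstyle\bigcup_r\varphi^{-r}(\mu)A .
\]
Then $A/\xi=\mO_C$ and $A/(I,p^n)=W_n(k)$. The resulting map $A\to W(k)$ differs from the one in \cite{Yao} by a Frobenius twist. In $\mO^\flat$ we have $\mu=\pi^p$ and $I\mO^\flat=\fm^\flat$. A module is \emph{almost zero} if $I$ kills it. Quotients of objects of derived categories are derived, and $R_k=R/\fm R$.

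The base rings $\mO_C$ and $k$ carry the monoid $\mO_C\setminus0$, and $L^+$ carries $L^+\setminus0$. Recall from \cite{Yao} that $\mW\omega^*$ is left adjoint to the functor $B^*\mapsto B^0/VB^0$ from strict $p$-compatible log Dieudonn\'e algebras to log algebras over $\ul k$. Matsuue's $W_\bullet\Lambda^*$ is the initial log $F$-$V$-procomplex; the construction in \cite[\S3]{Ma} does not need the monoids to be finitely generated. We write $\Cr$ for the $p$-completed left Kan extension of log crystalline cohomology from free log algebras (cf.\ \cite{Bh1}), on which it is computed by $\mW\omega^*$.

On a log ringed site, the sheaves $\mW_n\omega^*$, $W_n\Lambda^*$ and $\Cr/p^n$ are obtained by applying these functors to sections and sheafifying. The cohomology of the last one is $R\Gamma_{\logcris}(-/W_n(\ul k))$. In the semistable case this is the usual theory, by Theorem \ref{main:sheaf}(2) and \cite[\S6.1]{Yao}. All three functors commute with filtered colimits, hence with stalks. For $\mW_n\omega^*$, this holds because a filtered colimit of saturated algebras is saturated and its completion has the required universal property.

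\section{Log differentials of valuation rings}\label{sec:diff}

Here we describe the local rings of $\mY$ and prove three properties of their log differentials.

\subsection{The local rings}

\begin{definition}
A log algebra $(R,M)$ is \emph{standard} if $R$ is the localization of an ind-\'etale $R^\square$-algebra at a prime containing $p$, and $M$ is the log structure associated with $M^\square$.
\end{definition}

The standard algebras with $d=0$ are the $p$-adic valuation rings. Strict localizations of a standard algebra at primes containing $p$ are standard.

The topos $\mY$ has enough points at which the log ring has the same $p$-adic completion as a standard algebra. In the polytopal case this is clear. In the other case $|X|=\varprojlim|\fX|$ and $\mO^+_{X,x}=\varinjlim\mO_{\fX,x}$, and this ring has the same completion as the valuation ring $k(x)^+$. Compatible geometric points of the models therefore give the strict henselization of $k(x)^+$, up to completion. The monoid consists of the divisors of powers of $p$. Statements modulo $p^n$ only depend on the completion, so we will apply them to these stalks as well.

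\subsection{Flatness and the Cartier isomorphism}
We use Gabber's log cotangent complex \cite[\S8]{Ol}.

\begin{lemma}\label{lem:flat}
The log cotangent complex of a standard algebra over $\mO_C$ is the flat module
\[
\omega^1_R=(R\otimes_{L^+}\omega^1_{L^+})\oplus\bigoplus_{l=1}^dR\dlog t_l .
\]
The map $\Omega^1_{L^+/\mO_C}\to\omega^1_{L^+}$ is an almost isomorphism.
\end{lemma}

\begin{proof}
Since $C$ is algebraically closed, $\LL_{L^+/\mO_C}$ is discrete and $\omega^1_{L^+}$ is torsion free \cite[Theorems 6.5.8 and 6.5.20]{GR}. The monoid $L^+\setminus0$ is a filtered union of submonoids $(L^+)^\times\times\N^r$ \cite[\S6.1]{GR}. For such a submonoid, with generators $x_1,\dots,x_r$, the log cotangent complex relative to $L^+$ with trivial log structure is $\bigoplus L^+/x_j$. So $\LL_{(L^+,L^+\setminus0)/L^+}$ is discrete. For $L^+=\mO_C$ it vanishes, as $\dlog c=p^n\dlog c^{1/p^n}$ and $c^{1/p^n}$ kills $\dlog c^{1/p^n}$. Transitivity now gives the first claim for $L^+$, and shows that $\Omega^1\to\omega^1$ is injective.

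In general $\Z[M^\square]$ is free over $\Z[L^+\setminus0]$, its base change to $L^+$ is $R^\square$, and $(M^\square)^{\rm gp}=L^\times\times\Z^d$. The first claim follows for $R$.

Finally, let $u\in L^\times$ and $0\ne c\in\fm$. As $|C^\times|$ is dense in $\mathbb R_{>0}$, there is $c'\in C^\times$ such that $c'u$ lies in $L^+$ and divides $c$. Then $c\dlog u=(c/c'u)\,d(c'u)$.
\end{proof}

\begin{lemma}\label{lem:cartier}
For $R$ standard, the inverse Cartier map $\omega^i_{R_k}\to H^i(\omega^*_{R_k})$, given by
\[
a\dlog m_1\cdots\dlog m_i\longmapsto a^p\dlog m_1\cdots\dlog m_i,
\]
is bijective.
\end{lemma}

\begin{proof}
(1) First let $\kappa^+$ be a valuation ring of characteristic $p$, with fraction field $\kappa$ and monoid $\kappa^+\setminus0$. By a colimit argument we may assume that $\kappa$ is finitely generated. Choose $x_1,\dots,x_r\in\kappa^+$, consisting of lifts of a basis of the value group modulo $p$ and lifts of a $p$-basis of the residue field. Let $\kappa_1^+$ be the valuation ring of $\kappa^p(x)$. The monomials $x^a$ with $0\le a_j<p$ are orthogonal over $\kappa^p$, so
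\[
\kappa_1^+=\bigoplus_aJ_ax^a,\qquad J_a=\{c\in\kappa^p:cx^a\in\kappa^+\}.
\]
By Gabber's theorem \cite[Theorem A.3]{KST}, $\kappa^+$ is a filtered union of subrings $B$ having a finite $p$-basis $y$ over $\kappa_1^+$. The log de Rham complex of $(B,\kappa_1^+\setminus0)$ over the log ring $(\kappa^+)^p$ is $B\otimes\wedge^*(\dlog x_j,dy_l)$. Since $\kappa_1^+$ and $\kappa^+$ have the same value group, the colimit of these complexes is $\omega^*_{\kappa^+}$. Decompose by monomials in $x$ and $y$. The summands with $a\ne0$ are acyclic, and the cohomology is $(\kappa^+)^p\otimes\wedge^*(\dlog x_j,y_l^{p-1}dy_l)$. In the colimit this is the Cartier isomorphism.

(2) For $R=L^+$, the ring $\kappa^+=R_k$ is a valuation ring. Let $\Gamma$ be the value group of the localization of $L^+$ at $\fm L^+$. Elements of the monoid mapping to $0\in\kappa^+$ impose no relation on log derivations, and $\Gamma$ is torsion free. Thus $\omega^*_{R_k}\cong\omega^*_{\kappa^+}\otimes_{\F_p}\wedge^*(\Gamma/p)$, and (1) applies.

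(3) For $R^\square_k$ the complex is $\bigoplus_\chi e_\chi\,\omega^*_{L^+_k}\otimes\wedge^*(\dlog t_l)$. If $p\nmid\chi_l$, contraction against $\dlog t_l$ shows that the summand of index $\chi$ is acyclic. For the other summands use (2) and $e_{p\chi}=e_\chi^p$. The Cartier isomorphism is preserved by ind-\'etale base change.
\end{proof}

\subsection{Detecting divisibility}

\begin{lemma}\label{lem:pure}
A standard algebra $R$ admits maps to $p$-adic valuation rings $L_\lambda^+$ such that $\omega^i_R/c\to\prod_\lambda\omega^i_{L^+_\lambda}/c$ is injective for all $i$ and all $0\ne c\in\fm$.
\end{lemma}

\begin{proof}
Let $R_j=L^+[(t/u_j)^{\pm1}]$, and let $L_j^+$ be its Gauss valuation ring. The graded inclusion $R^\square\to\prod_jR_j$ splits over $L^+$ in each degree. By Gauss's lemma, $R_j\to L_j^+$ is injective modulo every element of $L^+$, hence universally injective over $L^+$. As $R$ is flat over $R^\square$, the map
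\[
Q\otimes_{L^+}R\longrightarrow\prod_jQ\otimes_{L^+}(R\otimes_{R^\square}L_j^+)
\]
is injective for every $L^+$-module $Q$. Take for the $L^+_\lambda$ the local rings of the $R\otimes_{R^\square}L_j^+$ at primes containing $p$. They are ind-\'etale over some $L_j^+$, so they are valuation rings with $\omega^1_{L^+_\lambda}=L^+_\lambda\otimes_R\omega^1_R$. By Lemma \ref{lem:flat}, $\omega^i_R/c$ has the form $Q\otimes_{L^+}R$.
\end{proof}

\section{The Bockstein algebra}\label{sec:bock}

In this section we construct the Hodge--Tate map and show that it is an almost isomorphism modulo $p$.

\subsection{Setup}\label{ss:setup}
For a flat $\mO_C$-algebra $R$, let $X_R$ be the generic fiber of $\Spf\widehat R$, viewed as a spatial diamond \cite[\S15]{Sch}. Let $K(R)$ be the quasi-pro-\'etale cohomology of $\AAinf$ on $X_R$. It is derived $(p,\xi)$-complete, $\varphi$ acts invertibly on it, and
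\[
K(R)/(p,\xi)=R\Gamma(X_{R,\et},\mO^+/p).
\]
For rigid spaces it is therefore the complex used in \cite{BMS}. The right side commutes with filtered colimits in $R$ \cite[\S14]{Sch}. It also commutes with \'etale base change $R\to R'$. Indeed, it is computed by a hypercover by strictly totally disconnected spaces $\Spa(S,S^+)$, and their pullbacks are again strictly totally disconnected, with rings $S^+\widehat\otimes_RR'$. Up to a Frobenius twist, the same properties hold for $K(R)/(p,g)$ with $0\ne g\in\fm^\flat$. The twist does not affect base change, since the relative Frobenius of an \'etale map is an isomorphism.

Let $K$ be $K(R)$, or more generally $\varinjlim K(R_j)$ for a filtered system with colimit $R$. The stalks of $R\nu_*\AAinf$ have this form. We represent $K$ by a complex $(K,\partial)$ of flat $A$-modules with bijective $\varphi$, and put $K^\flat=K/p$. The complexes $K^\flat/g$ depend only on $R$.

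For a flat complex $P$, we identify $\eta_fP$ with $P_f=\{x:\partial x\in fP\}$, with differential $f^{-1}\partial$. Then
\begin{equation}\label{eq:Hf}
\mH^i_f(P):=H^i(\eta_fP/\xi)=\frac{\{x\in P^i:\partial x\in f\xi P\}}{\xi P_f^i+f^{-1}\partial P_f^{i-1}}.
\end{equation}
We also recall \cite[Lemma 5.16]{Bh2}: if $f,g$ is a regular sequence in $A$ and $H^*(P/f)$ has no $g$-torsion, then
\begin{equation}\label{eq:bc}
(L\eta_fP)/g\cong L\eta_f(P/g).
\end{equation}

\subsection{Operators and symbols}\label{ss:symbols}
Put
\[
E=H^*(K/\mu),\qquad E_\flat=H^*(K^\flat/\mu),\qquad T=H^*(K\otimes_Ak),\qquad D=\eta_\pi K^\flat .
\]
We write $\bar x$ for the image in $T$ of a class or cochain $x$. On $E$ and $E_\flat$ define $d=\mu^{-1}\partial$, $F=\varphi$ and $V=\xi\varphi^{-1}$. Since $\tilde\xi\equiv p$ modulo $\mu$, we have
\[
FV=p,\quad VF=\xi,\quad FdV=d,\quad dF=pFd,\quad xVy=V(Fx\cdot y),
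\]
\[
\ol{Fx}=\varphi\bar x,\qquad\ol{Vx}=0,\qquad\ol{dVx}=\varphi^{-1}\ol{dx}.
\]
Let $W_1E=E/(VE+dVE)$, and similarly for $E_\flat$. By \eqref{eq:Hf},
\[
W_1E=H^*(\eta_\pi K/\xi),\qquad W_1E_\flat=H^*(D/\xi),
\]
and $W_1E^0$ is a subring of $H^0(K/\xi)$.

Let $M\to R$ be a monoid whose image generates $R$ additively and is invertible in $R[1/p]$. This holds for $R^\square$, for standard algebras and for the stalks on $\mY$. For $m\in M$, a system $m^\flat$ of $p$-power roots exists locally and is unique up to $\epsilon^{\Z_p}$. Hence $[m^\flat]$ defines an element $[m]\in E^0$. The Kummer class of $m$ defines $\delta(m)\in E^1$. From $[\epsilon]^a\equiv1+a\mu$ modulo $\mu^2$ we get
\[
d[m]=[m]\delta(m),\quad d\delta(m)=0,\quad F[m]=[m]^p,\quad F\delta(m)=\delta(m).
\]
Moreover $\delta$ vanishes on $\mO_C\setminus0$, and $\delta(m)^2=0$ because $H^2(\Z_p,\Z_p)=0$. The ring map $R\to H^0(K/\xi)$ sends $m$ to the image of $[m]$, so it lands in $W_1E^0$. It therefore extends to a map of differential graded algebras
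\[
\sigma:\omega^*_R\longrightarrow W_1E,\qquad m_0\dlog m_1\cdots\dlog m_i\longmapsto[m_0]\delta(m_1)\cdots\delta(m_i).
\]
We call these products \emph{symbols}, and write $\Sigma$ for the subgroup they generate in $E$ or in $E_\flat$. It is stable under $d$ and $F$. Let $\sigma_\flat:\omega^*_R/p\to W_1E_\flat$ be the induced map.

\subsection{The almost comparison}

\begin{proposition}\label{prop:almost}
For $R$ standard, $\sigma_\flat$ is an almost isomorphism.
\end{proposition}

\begin{proof}
(1) Suppose that $R=L^+$. By Lemma \ref{lem:flat} we may replace $\omega^*$ by $\Omega^*=\Omega^*_{L^+/\mO_C}$.

We first note a property of \eqref{eq:Hf}. Let $P$ be a flat $\mO^\flat$-complex in degrees $\ge0$. The natural map $\mH^i_{fg}(P)\to\mH^i_f(P)$ is $x\mapsto g^ix$, and $x\mapsto gx$ defines a map in the opposite direction. So the kernel and cokernel of the natural map are killed by $g^{i+1}$.

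Let $\Delta$ be the prismatic cohomology of $L^+$ over $(A,\xi)$. By \cite[Theorems A and C]{Bo}, $L^+$ is $p$-Cartier smooth, and Frobenius induces an isomorphism of algebras $\varphi^*\Delta\cong L\eta_\xi\Delta$. The Hodge--Tate comparison identifies $H^*(\Delta/\xi)$ with the $p$-torsion free algebra $(\Omega^*)^\wedge_p$. Put $P_n=(\varphi^{-n})^*\Delta/p$ and $f_n=\pi^{1-1/p^n}$. By \eqref{eq:bc} and iteration, the Frobenius map $P_0\to P_n$ factors through an isomorphism $P_0\cong L\eta_{f_n}P_n$. Thus $\Omega^*/p\cong\mH^*_{f_n}(P_n)$ as differential graded algebras.

The natural map $\varinjlim P_n\to K^\flat$ is an almost isomorphism modulo every $g\ne0$. Indeed, the perfectoidization of $L^+$ satisfies descent along its integral closure $\ol L{}^+$ in $\ol L$ \cite[Corollary 8.11]{BS}. Perfectoidization turns integral maps that are isomorphisms after inverting $p$ into almost isomorphisms \cite[Corollary 8.12]{BS}. So $(L^+)_{\rm perfd}$ is almost isomorphic to the continuous Galois cohomology of $(\ol L{}^+)^\wedge_p$, as is $K(L^+)/\xi$.

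A differential graded algebra map out of $\Omega^*/p$ is determined in degree zero, and $\mH^0_f(P)\subset H^0(P/\xi)$. Hence, for $m\ge n$, the maps from $\Omega^*/p$ to $\mH^*_{f_n}(P_m)$ through $\mH^*_{f_n}(P_n)$ and through $\mH^*_{f_m}(P_m)$ coincide. In degree $i$, the second has kernel and cokernel killed by $\pi^{(i+1)/p^n}$. Letting $m$ grow, we find that $\Omega^i/p\to\mH^i_{f_n}(K^\flat)$ has kernel and cokernel killed by $\pi^{(i+1)/p^n}\fm^\flat$. By the same uniqueness, this map is $\sigma_\flat$ followed by $\mH^i_\pi(K^\flat)\to\mH^i_{f_n}(K^\flat)$. So $\pi^{2(i+1)/p^n}\fm^\flat$ kills the kernel and cokernel of $\sigma_\flat$, for every $n$.

(2) By \'etale base change it remains to treat $R^\square$. Let $G=\mathrm{Gal}(\ol L/L)$, and let $B$ be the tilt of $(\ol L{}^+)^\wedge_p$. Choose $p$-power roots of the $u_j$. The completion of $\bigoplus_{\chi\in\Z[1/p]^d}\ol L{}^+e_\chi$ is perfectoid, because $e_\chi^p=e_{p\chi}$. Its generic fiber is a $G\times\Z_p^d$-torsor over $X_{R^\square}$. Thus $K^\flat$ is almost isomorphic to the completed direct sum of the complexes
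\[
K_\chi=R\Gamma_{\rm cont}(G\times\Z_p^d,Be_\chi^\flat).
\]
The functor $\mH^*_\pi$ only depends on the reduction modulo $\pi\mu$, so the completion can be ignored.

If $\chi\notin\Z^d$, some element of $\Z_p^d$ acts on $Be^\flat_\chi$ by $\epsilon^{1/p}$. Then $\pi$ kills $H^*(K_\chi)$, so $L\eta_\pi K_\chi=0$. If $\chi\in\Z^d$, the elements $(e_\chi^\flat)^{\pm1}$ are invariant modulo $\mu$, and multiplication by them gives inverse isomorphisms between $\mH^*_\pi(K_0)$ and $\mH^*_\pi(K_\chi)$. Finally,
\[
K_0=R\Gamma_{\rm cont}(G,B)\otimes_{\F_p}\wedge^*\big(\delta(t_1),\dots,\delta(t_d)\big).
\]
We conclude by (1) and Lemma \ref{lem:flat}.
\end{proof}

\section{The Hodge--Tate comparison modulo $p$}\label{sec:HT}

Throughout this section $R$ is standard and $K=K(R)$. We prove the following theorem.

\begin{theorem}\label{thm:modp}
The map $\sigma_\flat:\omega^*_R/p\to W_1E_\flat$ is bijective, and so is the induced map $\omega^*_{R_k}\to H^*(D\otimes k)$.
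\end{theorem}

\subsection{Reduction to the residue field}
For an $\mO^\flat/\xi$-module $Q$, the map $\sigma_\flat$ induces $\sigma_Q:\omega^i_R\otimes Q\to H^i(D\otimes Q)$. Let $Q_0=\fm^\flat/\xi\fm^\flat$. Multiplication by $\xi$ embeds $k$ in $Q_0$.

\begin{lemma}\label{lem:red}
The composite $\omega^i_{R_k}\xrightarrow{\sigma_k}H^i(D\otimes k)\xrightarrow{\xi}H^i(D\otimes Q_0)$ is injective. If $\sigma_k$ is surjective in all degrees, then Theorem \ref{thm:modp} holds for $R$.
\end{lemma}

\begin{proof}
The map $\sigma_{Q_0}=\fm^\flat\otimes\sigma_\flat$ is bijective by Proposition \ref{prop:almost}. The functor $\omega^i_R\otimes-$ is exact by Lemma \ref{lem:flat}. This proves the first claim. The maps $\sigma_Q$ are compatible with long exact sequences, with zero connecting maps on the source. For the second claim, apply the five lemma to
\[
0\to k\to Q_0\to\fm^\flat/\xi\mO^\flat\to0,\qquad0\to\fm^\flat/\xi\mO^\flat\to\mO^\flat/\xi\to k\to0.\qedhere
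\]
\end{proof}

For $0\ne g\in\fm^\flat$ consider the subgroups of $T$
\[
Z(g)=\{\bar x:\partial x\in g\fm^\flat K^\flat\},\qquad B(g)=\{\bar y:gy\in\partial K^\flat\}.
\]
As $g$ becomes more divisible, $Z(g)$ decreases and $B(g)$ increases. We have $B(g)\subset Z(h)$ for all $g,h$, as well as $\varphi Z(g)=Z(g^p)$ and $\varphi B(g)=B(g^p)$. Moreover
\begin{equation}\label{eq:ZB}
B(\mu)=\ol{dE_\flat},\qquad B(\pi)=\ol{dVE_\flat},\qquad H^*(D\otimes k)=Z(\pi)/B(\pi).
\end{equation}
For the last equality, note that a cochain $x\in\fm^\flat K^\flat$ with $\partial x\in\pi\fm^\flat K^\flat$ lies in $\fm^\flat D$.

Put $S=\ol\Sigma+B(\pi)$. We must show that $S=Z(\pi)$. Every element of $R_k$ acts on $T$ through some $a\in\Sigma^0$, and
\begin{equation}\label{eq:lin}
\bar a\cdot\ol{dVx}=\ol{dV(Fa\cdot x)}.
\end{equation}
So $S$ is an $R_k$-submodule of $T$. By Subsection \ref{ss:setup}, the groups $T$, $Z(\pi)$ and $B(\pi)$ commute with ind-\'etale base change. The same is true of $\omega^*_{R_k}$, hence of $S$.

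\subsection{Descent along Frobenius}

\begin{lemma}\label{lem:descent}
If $z\in Z(\pi)$ and $\varphi z\in S+B(\mu)$, then $z\in S$.
\end{lemma}

\begin{proof}
Choose a sum of symbols $s$ with $\varphi z\in\bar s+B(\mu)$, and let $\eta\in\omega^i_{R_k}$ be the corresponding form. We claim that $d\eta=0$.

Represent $s$ by a cochain $x$ with $\partial x=\mu y$. Since $\bar s\in Z(\mu)$, there is a cochain $x'$ with $x-x'\in\fm^\flat K^\flat$ and $\partial x'=\mu y'$, where $y'\in\fm^\flat K^\flat$. Then $x-x'$ lies in $\fm^\flat D$, and its differential in $D$ is $\xi(y-y')$. The class of $y-y'$ in $H^{i+1}(D\otimes k)$ is $\sigma_k(d\eta)$, and we have shown that it dies in $H^{i+1}(D\otimes Q_0)$. Lemma \ref{lem:red} gives the claim.

By Lemma \ref{lem:cartier}, there are $s',s''\in\Sigma$ with $\bar s\in\ol{Fs'}+\ol{ds''}+B(\pi)$. Hence $\varphi(z-\bar s')\in B(\mu)$, that is, $z-\bar s'\in B(\pi)$.
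\end{proof}

\subsection{Frobenius modules}
A module over an $\F_p$-algebra with a Frobenius semilinear operator $\varphi$ is \emph{locally finite} if each element is killed by a monic polynomial in $\varphi$. Equivalently, it is a union of finitely generated $\varphi$-stable submodules. This is the finiteness condition in the definition of algebraic Frobenius modules by Bhatt--Lurie \cite{BL}, whose theory motivates the next two lemmas.

\begin{lemma}\label{lem:finite}
The $R_k$-modules $T^i$ are locally finite.
\end{lemma}

\begin{proof}
We prove this for all flat $\mO_C$-algebras. By a colimit argument we may assume that $R$ is finitely generated. Then $R_k$ is noetherian, so locally finite modules are stable under subobjects, extensions and colimits.

We have $T=H^*(X_{R,\et},\mathcal F)$ with $\mathcal F=\mO^+/\fm\mO^+$. Let $q$ be the projection to the Berkovich space of the affinoid $X_R$. The stalk of $Rq_*\mathcal F$ at a point with completed residue field $L$ is the cohomology of the fiber of $q$. Over the completed algebraic closure of $L$, with residue field $\kappa$, this fiber becomes the space $Y$ of valuation rings of $\kappa$ containing the image of $R_k$. There, \'etale covers are refined by open covers, and $\mathcal F$ is the structure sheaf. Since $Y$ is a cofiltered limit of projective $R_k$-schemes, $H^*(Y,\mO_Y)$ is a filtered colimit of finitely generated Frobenius modules. By Hochschild--Serre, the stalks of $R^jq_*\mathcal F$ are locally finite.

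By compactness, the sections of $R^jq_*\mathcal F$ over a closed subset are locally finite. Cohomology on a compact Hausdorff space is the colimit of the \v Cech cohomologies of finite closed covers, so it too is locally finite. We conclude by the Leray spectral sequence.
\end{proof}

\begin{lemma}\label{lem:frob}
Let $U$ be a locally finite Frobenius module over an $\F_p$-algebra $B$, and let $U'\subset U$ be a $B$-submodule, not necessarily $\varphi$-stable. Suppose that $(U\otimes B')^{\varphi=1}\subset U'\otimes B'$ for every strict localization $B'$ of $B$. Then each $x\in U$ satisfies $\varphi^nx\in U'$ for all large $n$.
\end{lemma}

\begin{proof}
Let $P\subset U$ be finitely generated and $\varphi$-stable, and let $P_n$ be the submodule generated by $\varphi^nP$. The supports $Y_n$ of the modules $(P_n+U')/U'$ form a decreasing sequence of closed sets. By quasi-compactness it suffices to show that $Y=\bigcap Y_n$ is empty. If it is not, pass to the strict localization at a generic point of $Y$. Then $Y$ is the closed point.

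Choose a surjection $B^r\to P$ and lift $\varphi$ to $B^r$. Over the separably closed residue field, the image of $\varphi^r$ lies in the span of the fixed vectors. These lift to fixed vectors of $B^r$, since the equations $\varphi v=v$ define an \'etale scheme. Therefore $P_r\subset P'+\mathfrak aP$, where $P'\subset U'$ is generated by fixed elements and $\mathfrak a$ is a finitely generated proper ideal. Applying $\varphi^n$ gives
\[
P_{r+n}\subset P'+\mathfrak a^{p^n}P_n .
\]
The complement of $V(\mathfrak a)$ is quasi-compact and misses $Y$, so it misses some $Y_m$. Thus a power of $\mathfrak a$ maps $P_m$ into $U'$. It follows that $P_{r+n}\subset U'$ for large $n$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:modp}}
We claim that $T^{\varphi=1}\subset S$ when $R$ is strictly henselian. Suppose that this is known for the strict localizations of a given $R$, and let $z\in Z(\pi)$. By Lemmas \ref{lem:finite} and \ref{lem:frob}, $\varphi^nz\in S$ for some $n$. All $\varphi^jz$ with $j\ge0$ lie in $Z(\pi)$, so $n$ applications of Lemma \ref{lem:descent} give $z\in S$. Lemma \ref{lem:red} then proves the theorem for $R$.

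By the Artin--Schreier sequence for $\mO^+/\fm\mO^+$, every element of $T^{\varphi=1}$ has the form $\bar\alpha$ with $\alpha\in H^*(X_R,\F_p)$. It comes from $H^*(K^\flat)$, so it lies in $Z(\pi)$.

First let $R=L^+$ be strictly henselian. Then $H^*(X_R,\F_p)$ is the Galois cohomology of $L$. By the norm residue theorem \cite{Vo}, it is generated by products of Kummer classes. Hence $\bar\alpha\in\ol\Sigma$. This proves the theorem for all $p$-adic valuation rings.

Now let $R$ be any strictly henselian standard algebra. Let $x\in H^i(D/\xi)$ be the image of $\alpha$, and put $g=\xi^{1/p}$. By Proposition \ref{prop:almost}, $gx=\sigma_\flat(\eta)$ for some $\eta\in\omega^i_R/p$. Over each valuation ring in Lemma \ref{lem:pure} the map $\sigma_\flat$ is bijective, so $\eta$ becomes divisible by $g$ there. Hence $\eta$ is divisible by $g$, and $g(x-s)=0$ for some $s\in\Sigma$. If $w$ is a cochain representing $x-s$, then \eqref{eq:Hf} gives $gw=\xi y+\pi^{-1}\partial v$ for suitable $y,v$. As $\xi/g\in\fm^\flat$, we obtain
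\[
\bar\alpha-\bar s\in B(\pi g)\subset B(\mu).
\]
Since $\varphi\bar\alpha=\bar\alpha$, Lemma \ref{lem:descent} gives $\bar\alpha\in S$. \qed

\begin{corollary}\label{cor:closed}
If $x\in E_\flat$ and $\ol{dx}=0$, then $x\in F\Sigma+dE_\flat+\fm^\flat E_\flat$.
\end{corollary}

\begin{proof}
We can represent $x$ by a cochain with $\partial x\in\mu\fm^\flat K^\flat$. So $\bar x\in Z(\mu)=\varphi S$, and $\bar x=\ol{Fs+dy}$ with $s\in\Sigma$ and $y\in E_\flat$. Since $Fs+dy$ is closed in $E_\flat$, we may subtract it and assume that $\bar x=0$. After changing the cochain by a coboundary, $x\in\fm^\flat K^\flat$ and $\partial x\in\mu\fm^\flat K^\flat$. Then $x=gx'$ with $g\in\fm^\flat$ and $\partial x'\in\mu K^\flat$.
\end{proof}

\section{The log crystalline specialization}\label{sec:cris}

We now lift the results of Section \ref{sec:HT} to $E$ and deduce the main theorems. Either $R$ is standard and $K=K(R)$, or $R$ is a stalk on $\mY$ as in Section \ref{sec:diff} and $K=\varinjlim K(R_j)$ is the corresponding stalk of $R\nu_*\AAinf$. The results of Section \ref{sec:HT} apply in both cases, since they only involve the complexes $K^\flat/g$.

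\subsection{Torsion freeness}

\begin{proposition}\label{prop:tf}
The algebra $E$ is $p$-torsion free, and $E/p=E_\flat$.
\end{proposition}

\begin{proof}
Let $N$ be the cokernel of $E\to E_\flat$, so that $N^i\cong E^{i+1}[p]$. Symbols lift to $E$, so Theorem \ref{thm:modp} gives $N=VN+dVN$. Using $Vd=\xi dV$, we get $N=V^nN+dV^nN$ for all $n$. This module is killed by $\varphi^{-n}(\mu)$. Hence $IN=0$.

We prove $N^i=0$ by induction on $i$, starting from $N^{-1}=0$. Suppose that $N^{i-1}=0$. Then $V$ is surjective on $N^i$. Inside $T^{i+1}$, put
\[
B'=\ol{dVE^i},\qquad S'=\ol\Sigma+B'.
\]
By \eqref{eq:lin}, $S'$ is an $R_k$-submodule of $Z(\pi)=S$.

\emph{Step 1. The map $\lambda:N^i\to Z(\pi)/S'$, $x\mapsto\ol{dVx}$, is bijective.}
By Corollary \ref{cor:closed}, the induction hypothesis and $IN=0$, every $x\in E^i_\flat$ with $\ol{dx}=0$ lifts to $E$. Together with \eqref{eq:ZB}, this gives $N^i\cong B(\pi)/B'$. It remains to check that $\ol\Sigma\cap B(\pi)\subset B'$. If a sum of symbols $s$ has $\bar s\in B(\pi)$, the corresponding form lies in $\fm\omega_R^{i+1}$, since $\sigma_k$ is injective. Applying $\sigma$ gives $s\in IE+VE+dVE$. Thus $\bar s\in B'$.

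\emph{Step 2. The module $S'$ is $\varphi$-stable.}
We must show that $\ol{dx}\in S'$ for $x\in E^i$. Write $\bar x=\ol{s+dVy}$ with $s\in\Sigma$ and $y\in E_\flat^{i-1}$. The class $y$ lifts to $E$ by induction, so after subtracting we may assume that $\bar x=0$. Consider the exact sequence
\[
E^i\xrightarrow{V}E^i\longrightarrow H^i(K/\xi)\longrightarrow E^{i+1}\xrightarrow{V}E^{i+1}.
\]
Since $\fm$ is flat over $\mO_C$, the map $H^i(K/\xi)\otimes k\to T^i$ is injective. So $x$ maps into $\fm H^i(K/\xi)$. The kernel of $V$ on $E^{i+1}$ is killed by $FV=p$, hence by $I$. As $\fm=\fm^2$, it follows that $\fm H^i(K/\xi)$ is the image of $IE^i$. Therefore $x\in IE+VE$ and $\ol{dx}\in B'$.

\emph{Step 3.}
We now have $\varphi\lambda(Vx)=\lambda(x)$ for $x\in N^i$. Let $y\in N^i$. By Lemma \ref{lem:finite} there is a relation
\[
\varphi^n\lambda(y)+\sum_{j=1}^n\bar a_j\,\varphi^{n-j}\lambda(y)=0,\qquad a_j\in\Sigma^0 .
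\]
Write $y=V^nx$. By \eqref{eq:lin} and Step 1, $x$ is killed by $\Phi=1+\sum_jF(a_j)V^j$.

The operator $\Phi$ comes from an endomorphism of the sheaf $\AAinf/\mu$. We claim that this endomorphism is bijective modulo $p$. At a geometric point, the stalk of $\AAinf/(\mu,p)$ is $\ell^+/\mu$, where $\ell^+$ is a valuation ring of an algebraically closed field $\ell$ of characteristic $p$. Identify it with $\mu^{-1}\ell^+/\ell^+$. Then $\Phi$ becomes
\[
z\longmapsto z+\sum_jb_jz^{1/p^j},\qquad b_j\in\ell^+.
\]
This map is surjective on $\ell$, preserves $\ell^+$, and preserves the valuation of every $z\notin\ell^+$. The claim follows. By derived $p$-completeness, $\Phi$ is an automorphism of $K(R)/\mu$, or of $K(R_j)/\mu$ for all large $j$. It is therefore bijective on $E$ and on $E_\flat$, hence on $N$. Thus $x=0$ and $y=0$.
\end{proof}

\begin{corollary}\label{cor:HT}
We have $(L\eta_\pi K)/p\cong D$. The algebra $W_1E$ is $p$-torsion free, and $\sigma$ is bijective modulo $p^n$ for all $n$.
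\end{corollary}

\begin{proof}
Frobenius identifies $H^*(K/\pi)$ with $E$, so the first claim follows from \eqref{eq:bc}. The map $H^*(\eta_\pi K/\xi)\to H^*(D/\xi)$ is surjective by Proposition \ref{prop:tf}. Hence $W_1E$ is $p$-torsion free, with reduction $W_1E_\flat$. Now use Theorem \ref{thm:modp} and Lemma \ref{lem:flat}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main:galois}]
Take $K=K(L^+)$. As $L^+$ is henselian, $\ol L{}^+$ is a valuation ring and $H^i(K/\xi)=H^i$. Since $\xi\equiv p$ modulo $\pi$, Proposition \ref{prop:tf} and \eqref{eq:bc} give $(L\eta_\pi K)/\xi\cong L\eta_{\zeta_p-1}(K/\xi)$. Thus $W_1E^i\cong H^i/H^i[\zeta_p-1]$. This module is derived $p$-complete. By Corollary \ref{cor:HT}, it is torsion free and equal to the completion of $\omega^i_{L^+}$.
\end{proof}

\subsection{The log Dieudonn\'e algebra}
Put $E_W=E/IE$. The operators $d$, $F$ and $V$ descend to $E_W$, where $FV=VF=p$.

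\begin{proposition}\label{prop:sat}
The Dieudonn\'e algebra $E_W$ is saturated, and $\sigma$ induces an isomorphism $\omega^*_{R_k}\cong W_1E_W$. With $m\mapsto[m]$ and $\delta$, its completion is a strict $p$-compatible log Dieudonn\'e algebra over $W(\ul k)$.
\end{proposition}

\begin{proof}
The ideal $I$ is flat and contains $\mu$. So $E_W^i$ embeds in
\[
H^i(K/\mu\otimes^\LL_AA/I)=H^i(K/I)\oplus H^{i+1}(K/I).
\]
Each $H^*(K/\varphi^{-r}(\mu))$ is isomorphic to $E$ as a group. Their colimit $H^*(K/I)$ is therefore $p$-torsion free, and so is $E_W$. We have $E_W/p=E_\flat/\fm^\flat E_\flat$, and in degree zero $F$ acts on this by the $p$-th power. Thus $E_W$ is a Dieudonn\'e algebra, and $F$ is injective.

If $dx\in pE_W$, then Corollary \ref{cor:closed} gives $x\in FE_W+dE_W+pE_W$. This group equals $FE_W$, because $d=FdV$ and $p=FV$. So $E_W$ is saturated. Theorem \ref{thm:modp} identifies $W_1E_W=W_1E_\flat\otimes k$ with $\omega^*_{R_k}$. The last assertion follows from the identities in Subsection \ref{ss:symbols}.
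\end{proof}

The next lemma is a logarithmic variant of the comparison in \cite[\S4.4]{BLM}. It needs no lifting to characteristic zero.

\begin{lemma}\label{lem:recog}
Let $B^*$ be a strict $p$-compatible log Dieudonn\'e algebra with monoid $M$. Suppose that a map $R_k\to W_1B^0$, compatible with $M$, induces $\omega^*_{R_k}\cong W_1B^*$. Then the maps
\[
W_n\Lambda^*_{R_k}\longrightarrow\mW_n\omega^*_{R_k}\longrightarrow W_nB^*
\]
are isomorphisms.
\end{lemma}

\begin{proof}
We show by induction that the composite is bijective. The kernel of $W_{n+1}\Lambda^i\to W_n\Lambda^i$ is $V^n\omega^i_{R_k}+dV^n\omega^{i-1}_{R_k}$ \cite[\S3]{Ma}, and likewise for $B^*$. This gives surjectivity.

Suppose that $V^nx+dV^ny$ maps to zero. We can choose lifts $\tilde x,\tilde y\in B^*$ with $V^n\tilde x+dV^n\tilde y=0$. Applying $F^n$ gives $d\tilde y=-p^n\tilde x$. By saturation, $\tilde y=F^nz$ and $\tilde x=-F^ndz$ for some $z$. Choose $z'\in W_{n+1}\Lambda^{i-1}$ mapping to $z$. Then $y=F^nz'$ and $x=-F^ndz'$, so
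\[
V^nx+dV^ny=-p^ndz'+p^ndz'=0 .
\]

We obtain a map $B^*=\varprojlim W_n\Lambda^*\to\mW\omega^*$ of strict log Dieudonn\'e algebras. By the universal property of $\mW\omega^*$, it is inverse to $\mW\omega^*\to B^*$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{main:sheaf}]
Let $\mathcal E$ be the sheaf $\mH^*(R\nu_*\AAinf/\mu)$ on $\mY$, and put $\mathcal E_W=\mathcal E/I\mathcal E$. Proposition \ref{prop:sat} and Lemma \ref{lem:recog} identify the stalks of $W_n\Lambda^*$, $\mW_n\omega^*$ and $W_n\mathcal E_W$. The first sheaf is generated, as a differential graded algebra, by the local sections $V^j[m]$ and $\dlog m$. At every point these go to the local sections $V^j[m]$ and $\delta(m)$ of $W_n\mathcal E_W$; here we use that $[m]$ is a Teichm\"uller element \cite[\S3.4]{Yao}. Hence the identifications define isomorphisms of sheaves
\[
W_n\Lambda^*\cong\mW_n\omega^*\cong W_n\mathcal E_W .
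\]

(1) By \cite[Proposition 6.12]{BMS}, $A\Omega/\mu\cong(\mathcal E,d)$. The comparison map is induced by the $A$-linear map
\[
A\Omega\longrightarrow\mathcal E\longrightarrow\mathcal E_W\longrightarrow W_n\mathcal E_W\cong\mW_n\omega^*.
\]
Frobenius sends $\mu^ix$ to $\mu^i\tilde\xi^i\varphi(x)$, so it corresponds to $p^iF$ in degree $i$.

On stalks, $E_W/p^n\to W_nE_W$ is a quasi-isomorphism \cite[\S2.7]{BLM}. It therefore suffices to show that $L\eta_\mu K\otimes_A^\LL k\to E_W/p$ is one. Consider
\[
W_1E_W^i\longrightarrow H^i(L\eta_\pi K\otimes_A^\LL k)\xrightarrow{\ \varphi\ }H^i(L\eta_\mu K\otimes_A^\LL k)\longrightarrow H^i(E_W/p).
\]
The first map is bijective by Theorem \ref{thm:modp} and Corollary \ref{cor:HT}, and the second is bijective because $\varphi$ is invertible on $K$. The composite is induced by $F$, so it is bijective since $E_W$ is saturated \cite[Proposition 2.7.1]{BLM}. Hence the last map is bijective.

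(2) It remains to treat log crystalline cohomology. Left Kan extension gives a natural map $\Cr(R_k)\to\mW\omega^*_{R_k}$. Modulo $p$, this is the map from the derived log de Rham complex to $\omega^*_{R_k}$. The conjugate filtration on the source is exhaustive, and by Lemma \ref{lem:flat} its graded pieces are $\omega^i_{R_k}[-i]$. The induced maps to $H^i(\omega^*_{R_k})[-i]$ are the inverse Cartier maps. They are isomorphisms by Lemma \ref{lem:cartier}.

(3) Frobenius identifies $\mH^*(A\Omega/\tilde\xi)$ with $W_1\mathcal E$. Since $L\eta_\mu=L\eta_\xi L\eta_\pi$, we also have $A\Omega/\xi\cong(W_1\mathcal E,d)$. Both claims now follow from Corollary \ref{cor:HT}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main:rigid} and \ref{main:poly}]
The $A$-module $W_n(k)$ is the filtered colimit of the perfect complexes $A/(\varphi^{-r}(\mu),p^n)$, which have Tor amplitude in $[-2,0]$. So on a coherent topos, tensoring with $W_n(k)$ commutes with the cohomology of $A\Omega$. Taking cohomology in Theorem \ref{main:sheaf} and the derived limit over $n$ gives Theorem \ref{main:poly}.

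For Theorem \ref{main:rigid}, the cohomology on $\varprojlim\fX_\et$ of a colimit of pullbacks is the colimit of the cohomologies on the models. This also applies to the possibly unbounded complexes $\Cr/p^n$, since the $p$-cohomological dimension of $\fX_\et$ is at most $\dim X+1$.
\end{proof}

\subsection{A single model does not suffice}

\begin{example}\label{ex:cusp}
Let $\mathfrak E$ be an elliptic curve over $\mO_C$ with ordinary reduction and Weierstrass coefficients $a_i$. Let $\fX$ be the formal plane cubic with coefficients $p^ia_i$. It has the same generic fiber $X$, and its special fiber is the cuspidal cubic.

Every connected \'etale $\fX_k$-scheme is integral. So $\mO_\fX[1/p]^\times=C^\times\mO_\fX^\times$, and the log structure is pulled back from $\mO_C$. The saturated de Rham--Witt complex only depends on the seminormalization \cite[\S6]{BLM}. Hence
\[
H^1(\fX_k,\mW_1\omega^*)=H^1_{\rm dR}(\mathbb P^1_k)=0 .
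\]

On the other hand, multiplication by $\mu$ maps $\tau^{\le1}R\nu_*\AAinf$ to $A\Omega_\fX$. Let $L^+$ be the valuation ring of $\mathfrak E$ at the generic point of its special fiber, with residue field $\kappa$. By properness, $\Spf\widehat{L^+}$ maps to $\fX$. We obtain maps
\[
T_pX=H^1(X,\Z_p(1))\longrightarrow H^1\big(R\Gamma_{\Ainf}(\fX)\otimes_A^\LL k\big)\longrightarrow H^1(\Omega^*_\kappa).
\]
Choose a class whose component $P\in X[p]$ has nonzero reduction. Its image is $\dlog\bar u$, where $u$ is a unit of $L^+$ with divisor $p(P)-p(0)$ on $X$. As $\bar P\ne0$, the function $\bar u$ is not a $p$-th power. So $\dlog\bar u$ is nonzero, and it is not exact because the Cartier operator fixes it. Thus $H^1(R\Gamma_{\Ainf}(\fX)\otimes_A^\LL k)\ne0$.
\end{example}

\end{document}
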